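# A Short Proof of FDR Control for Aggregated Knockoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Chevalier, Thirion and Arlot [2020] proved that aggregation of multiple knockoffs (AKO), with the Benjamini–Yekutieli step-up at level $\alpha$, has false discovery rate at most $\kappa\alpha$, where $\kappa\approx 3.23$, if the null knockoff statistics are i.i.d. We prove this in a few lines, by changing one sign and summing reciprocal ranks. The argument gives $\kappa=1$ and does not need the i.i.d. assumption. As a separate complement, we bound the false discovery rate of AKO with the Benjamini–Hochberg step-up.

## 1. Introduction

Knockoff inference [BC15, CFJL18] selects variables with a guarantee on the false discovery rate (FDR), by comparing each variable with a synthetic copy of it. The copies are random, so two analyses of one dataset can disagree. To stabilize the result, Nguyen et al. [NCTA20] draw the copies $B$ times, convert each draw into intermediate p-values, and apply a step-up procedure to quantiles of these p-values.

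Their FDR theorem has a proof in two parts. The first bounds the distribution function of a null p-value, using a quantile transform, Bernstein's inequality, an integration and the optimization of a free parameter. The second adapts the proofs of [BY01] and [MMB09], using a three-index decomposition of the FDR and a summation by parts.

In this note, we replace both parts by working with the *reciprocals* of the p-values. After one change of sign, a null p-value is bounded below by a rank divided by $p$, and reciprocal ranks add up to at most a harmonic number (Lemma 1). The Benjamini–Yekutieli threshold divides by a harmonic number at least as large, and the theorem follows (Theorem 1). Sections 4.1 and 4.2 contain the entire proof and invoke no outside result.

**Notation.** We write $[p]=\{1,\dots,p\}$ and $H_r=\sum_{i=1}^r 1/i$, with $H_0=0$. The cardinality of a set $\mathcal A$ is $|\mathcal A|$ or $\#\mathcal A$.

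## 2. Background

**Problem Setting.** We observe a design $\mathbf X\in\mathbb R^{n\times p}$ and a response $\mathbf y=\mathbf X\boldsymbol\beta^*+\sigma\boldsymbol\epsilon$. The null variables form the set $\mathcal S^c=\{j:\beta_j^*=0\}$, and we put $m=|\mathcal S^c|$. The false discovery proportion and rate of a selection $\widehat{\mathcal S}\subset[p]$ are
$$
\mathrm{FDP}(\widehat{\mathcal S})=\frac{|\widehat{\mathcal S}\cap\mathcal S^c|}{|\widehat{\mathcal S}|\vee1},
\qquad
\mathrm{FDR}(\widehat{\mathcal S})=\mathbb E\bigl[\mathrm{FDP}(\widehat{\mathcal S})\bigr].
$$

**Knockoff Inference.** A model-X knockoff matrix $\tilde{\mathbf X}$ is independent of $\mathbf y$ given $\mathbf X$, and exchanging a column of $\mathbf X$ with its copy preserves the law of $(\mathbf X,\tilde{\mathbf X})$. A knockoff statistic $\mathbf W\in\mathbb R^p$ is a function of $(\mathbf X,\tilde{\mathbf X},\mathbf y)$ such that exchanging the $j$-th pair of columns changes the sign of $W_j$ and nothing else. We use only the following property.

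**Assumption 1** (Sign symmetry). *For each $j\in\mathcal S^c$, replacing $W_j$ by $-W_j$ leaves the law of $(W_k)_{k\in\mathcal S^c}$ unchanged.*

**Remark 1.** In [NCTA20], the null statistics are assumed i.i.d., and their common law is symmetric. This implies Assumption 1.

In fact, Assumption 1 holds for every valid knockoff statistic; it is the coin-flip property of [CFJL18]. In the model above, the noise is independent of $(\mathbf X,\tilde{\mathbf X})$, and exchanging a null column with its copy does not alter $\mathbf X\boldsymbol\beta^*$. The exchange therefore preserves the law of $(\mathbf X,\tilde{\mathbf X},\mathbf y)$, and its only effect on $\mathbf W$ is to change one sign.

## 3. Aggregation of Multiple Knockoffs

### 3.1 Algorithm Description

Fix $B\ge1$, $\gamma\in(0,1]$ and $\alpha\in(0,1)$. The procedure of [NCTA20] has three steps.

**Definition 1** (Intermediate p-values). Given $\mathbf W$, set
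$$
\pi_j=\begin{cases}\dfrac{1+\#\{k\in[p]:W_k\le -W_j\}}{p}&\text{if }W_j>0,\\[2mm] 1&\text{if }W_j\le0.\end{cases}
$$

We have $1/p\le\pi_j\le1$, because the index $k=j$ is not counted when $W_j>0$. The $B$ draws give statistics $\mathbf W^{(b)}$ and p-values $\pi_j^{(b)}$, for $b\in[B]$.

**Definition 2** (Quantile aggregation [MMB09]). Let $q_j$ be the empirical $\gamma$-quantile of $\pi_j^{(1)},\dots,\pi_j^{(B)}$, that is, the $\lceil\gamma B\rceil$-th smallest of them. Set $\bar\pi_j=\min\{1,q_j/\gamma\}$.

**Definition 3** (BY step-up [BY01]). Sort $\bar\pi_{(1)}\le\dots\le\bar\pi_{(p)}$, and let $\widehat k$ be the largest $k$ with $\bar\pi_{(k)}\le k\alpha/(pH_p)$. Set $\widehat{\mathcal S}_{AKO+BY}=\{j:\bar\pi_j\le\bar\pi_{(\widehat k)}\}$, or $\emptyset$ if there is no such $k$.

Replacing $H_p$ by $1$ gives the BH step-up [BH95], whose output is denoted $\widehat{\mathcal S}_{AKO+BH}$.

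### 3.2 Related Work

We know of no proof of the AKO theorem other than the original one. The closest work is that of Ren and Barber [RB24], who average the quantities
$$
\frac{p\,\mathbf 1\{W_j\ge T\}}{1+\#\{k:W_k\le-T\}}
$$
over the draws, where $T$ is a stopping threshold. They then apply the e-BH procedure of Wang and Ramdas [WR22]. Their method needs no i.i.d. assumption, but it is a different selection rule from AKO.

We borrow their plan of averaging quantities whose null expectations have a bounded sum. In the language of [IWR24], Lemma 1 says that the $1/(H_p\pi_j)$ are compound e-values. The last step of Theorem 1 is the e-BH argument of [WR22], written out in full. It relies on the self-consistency of step-up procedures [BR08].

The other ingredients also have precedents. Changing one null sign at a time is the device of Barber, Candès and Samworth [BCS20]. Rank counting is classical for permutation tests, and the pooled p-values of [BS25] are close relatives of the $\pi_j$. Harmonic means of p-values are studied in [VW20]. Blain et al. [BTGN23] apply them to the $\pi_j^{(b)}$, in a calibrated method that controls the FDP.

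Our contribution is the observation that these ideas apply to AKO as it stands, through inequalities (1) and (2) below.

## 4. Theoretical Results

### 4.1 Validity of Intermediate P-values

**Lemma 1.** *Under Assumption 1,*
$$
\sum_{j\in\mathcal S^c}\mathbb E\left[\frac1{p\,\pi_j}\right]\le H_m. \tag{1}
$$

*Proof.* For $j\in\mathcal S^c$, let
$$
T_j=1+\#\{k\in\mathcal S^c\setminus\{j\}:W_k\le -W_j\},\qquad
R_j=1+\#\{k\in\mathcal S^c\setminus\{j\}:W_k\le W_j\}.
$$
Then $p\pi_j\ge T_j$. This is clear from Definition 1 if $W_j>0$, and otherwise $p\pi_j=p\ge m\ge T_j$.

Changing the sign of $W_j$ turns $T_j$ into $R_j$, so these two variables have the same law.

List the null statistics in increasing order, breaking ties arbitrarily. The one in position $i$ has $R_j\ge i$. Hence
$$
\sum_{j\in\mathcal S^c}\mathbb E\left[\frac1{p\,\pi_j}\right]
\le\sum_{j\in\mathcal S^c}\mathbb E\left[\frac1{T_j}\right]
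=\mathbb E\Biggl[\sum_{j\in\mathcal S^c}\frac1{R_j}\Biggr]
\le\sum_{i=1}^m\frac1i. \qquad\blacksquare
$$

### 4.2 FDR Control for AKO

**Theorem 1.** *Suppose that each $\mathbf W^{(b)}$ satisfies Assumption 1, with arbitrary dependence between the draws. Then, for all $B\ge1$, $\gamma\in(0,1]$ and $\alpha\in(0,1)$,*
$$
\mathrm{FDR}(\widehat{\mathcal S}_{AKO+BY})\le\frac{H_m}{H_p}\,\alpha\le\alpha .
$$

*Proof.* All the $\pi_j^{(b)}$ are at most $1$, and at least $\gamma B$ of them are at most $q_j$. Thus
$$
\frac1B\sum_{b=1}^B\frac1{\pi_j^{(b)}}\ \ge\ \max\left\{1,\frac\gamma{q_j}\right\}=\frac1{\bar\pi_j}. \tag{2}
$$
Write $\widehat{\mathcal S}=\widehat{\mathcal S}_{AKO+BY}$. If $j\in\widehat{\mathcal S}$, then $\bar\pi_j\le\alpha\widehat k/(pH_p)\le\alpha|\widehat{\mathcal S}|/(pH_p)$. Therefore
$$
\mathrm{FDP}(\widehat{\mathcal S})
=\sum_{j\in\widehat{\mathcal S}\cap\mathcal S^c}\frac1{|\widehat{\mathcal S}|}
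\le\frac\alpha{H_p}\sum_{j\in\mathcal S^c}\frac1{p\,\bar\pi_j}
\le\frac\alpha{H_p}\cdot\frac1B\sum_{b=1}^B\sum_{j\in\mathcal S^c}\frac1{p\,\pi_j^{(b)}},
$$
where an empty sum is zero. Take expectations and apply Lemma 1 to each draw. $\blacksquare$

Theorem 1 of [NCTA20] states that $\mathrm{FDR}(\widehat{\mathcal S}_{AKO+BY})\le\kappa\alpha$, with $\kappa=(\sqrt{22}-2)/(7\sqrt{22}-32)>1$, when the null statistics are i.i.d. and $m\ge2$. By Remark 1, it is contained in the theorem above.

**Remark 2** (Other aggregation rules). The aggregation step enters the proof only through (2), which says that $\bar\pi_j$ is at least the harmonic mean $h_j$ of the $\pi_j^{(b)}$. So Theorem 1 also holds for $h_j$ itself, and for a $\gamma$ that depends on $j$ and on the data.

It holds as well for the linearly interpolated quantile common in software. Indeed, the $i$-th smallest of the $\pi_j^{(b)}$ is at least $ih_j/B$, and that quantile interpolates at the index $1+(B-1)\gamma\ge\gamma B$.

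**Remark 3** (Individual p-values). The same ranks remove $\kappa$ from Lemma 2 of [NCTA20]. For $t\ge0$, at most $pt$ null indices have $R_k\le pt$. If the null statistics are i.i.d., all the $T_k$ and $R_k$ share one law. For null $j$, it follows that
$$
\mathbb P(\pi_j\le t)\le\mathbb P(T_j\le pt)=\frac1m\sum_{k\in\mathcal S^c}\mathbb P(R_k\le pt)\le\frac{pt}m .
$$

### 4.3 A Complement on the BH Step-up

The experiments of [NCTA20] use the BH step-up, which their theorem does not cover. The following result is independent of the proof above. It is an application of the uniform FDP bounds of Katsevich and Sabatti [KS19] and Katsevich and Ramdas [KR20].

Let $A_i$ and $D_i$ be the numbers of positive and negative terms among the first $i$ of an infinite sequence of independent fair signs. Put
$$
c=\mathbb E\left[\sup_{i\ge1}\frac{A_i}{1+D_i}\right].
$$

**Proposition 1** (Proof in Appendix A). *Under the hypotheses of Theorem 1, $\mathrm{FDR}(\widehat{\mathcal S}_{AKO+BH})\le c\,\alpha$, and $c<2.8$.*

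The sharper estimate $c\le1.93$ is proved in [KS19].

## 5. Discussion

Nguyen et al. asked whether the factor $\kappa$ could be reduced, and conjectured that independence of the null statistics could be weakened to a mixing condition. Theorem 1 removes both the factor and the condition.

They also pointed out an obstacle to the usual knockoff argument: conditioning on the magnitudes from all the draws may reveal information about the signs. This obstacle does not arise here. Our bound on the FDP is an average of terms that each involve a single draw, so the joint law of the draws plays no role.

For the BH step-up, we obtain control only up to the constant $c$. We have not determined the best constant for that procedure.

## Appendix A. Proof of Proposition 1

**Reduction to One Draw.** For $0<s<p$, define
$$
V^{(b)}(s)=\#\{j\in\mathcal S^c:p\pi_j^{(b)}\le s\},\qquad M^{(b)}=\sup_{0<s<p}\frac{V^{(b)}(s)}s .
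$$
Write $\widehat{\mathcal S}=\widehat{\mathcal S}_{AKO+BH}$, and suppose that $r=|\widehat{\mathcal S}|\ge1$. A selected $j$ has $\bar\pi_j\le\alpha r/p<1$, hence $pq_j\le\gamma\alpha r<p$. So $p\pi_j^{(b)}\le\gamma\alpha r$ for at least $\gamma B$ values of $b$. Counting the pairs $(j,b)$ gives
$$
\gamma B\,|\widehat{\mathcal S}\cap\mathcal S^c|\le\sum_{b=1}^BV^{(b)}(\gamma\alpha r)\le\gamma\alpha r\sum_{b=1}^BM^{(b)} .
$$
Thus $\mathrm{FDP}(\widehat{\mathcal S})\le\frac\alpha B\sum_bM^{(b)}$, which also holds when $r=0$. It remains to show that $\mathbb E[M^{(b)}]\le c<2.8$. We drop the index $b$.

**Comparison with Fair Signs.** List the nonzero null statistics by decreasing absolute value, breaking ties by index. Single sign changes generate all sign changes. So, by Assumption 1, the signs along the list are independent and fair given $(|W_k|)_{k\in\mathcal S^c}$. Extend them to an infinite sequence with further independent fair signs, and let $A_i,D_i$ refer to this sequence.

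Fix $0<s<p$ with $V(s)\ge1$. Every index counted by $V(s)$ has a p-value below $1$, hence a positive statistic. Let $j$ be the last of these indices in the list, and let $i$ be its position. Then $V(s)\le A_i$. The $D_i$ negative statistics that precede it are all at most $-W_j$, so $s\ge p\pi_j\ge1+D_i$. Consequently
$$
M\le M^*:=\sup_{i\ge1}\frac{A_i}{1+D_i},\qquad\text{and}\qquad\mathbb E[M]\le c .
$$

**Bound on $c$.** We use the exponential martingale method of [KR20]. Let $\varphi=(1+\sqrt5)/2$, so that $\varphi+\varphi^{-2}=2$. Then $Z_i=\varphi^{A_i-2D_i}$ is a nonnegative martingale with $Z_0=1$. Ville's inequality for such a martingale states that $\mathbb P(\sup_iZ_i\ge a)\le1/a$ for all $a>0$.

If $x\ge2$ and $A_i>x(1+D_i)$, then $A_i-2D_i>x$. Hence $\mathbb P(M^*>x)\le\varphi^{-x}$ for $x\ge2$, and
$$
c\le2+\int_2^\infty\varphi^{-x}\,dx=2+\frac{\varphi^{-2}}{\ln\varphi}<2.8 . \qquad\blacksquare
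$$
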